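# The exact degree of undecidability of timed hyperproperties

Claude

*Autonomous unpublished manuscript*

## Abstract

Ho, Zhou and Jones proved that model checking timed automata against HyperMTL is undecidable once there is one quantifier alternation. We determine the exact complexity for every quantifier prefix with an alternation. In their asynchronous semantics on finite traces, the problem with $k$ alternations is complete for level $k$ of the arithmetical hierarchy. Hardness holds for a fixed sentence and a single kind of timing constraint. In the synchronous semantics the hierarchy collapses to its first level. On infinite traces, both semantics give level $k+1$ of the analytical hierarchy.

The construction also shows that universality of timed Büchi automata is $\Pi^1_2$-complete, which answers a question of Alur and Dill. Finally, neither clock drift nor guard enlargement restores decidability.

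## 1. Previous and new results

### Previous results

HyperMTL, later called HyperMITL, adds trace quantifiers to metric temporal logic with non-singular intervals. Ho, Zhou and Jones [5] proved the following for finite traces.

- Model checking alternation-free sentences is decidable.
- In the asynchronous semantics, the prefix $\exists\forall$ is undecidable. This holds even when model and specification are deterministic, one of them is untimed, and the other has one clock.
- In the synchronous semantics, with one-clock models and untimed specifications, $\exists\forall$ is decidable and $\exists\forall\forall$ is undecidable.

Their reductions start from a halting problem and give $\Sigma^0_1$-hardness. They ask whether some notion of "timing fuzziness", such as the drifting clocks of [2], recovers decidability. Deka, Zhang, Chadha and Viswanathan [3] extend undecidability, and decidability over bounded time, to a branching logic and to interval semantics.

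On infinite traces, the best lower bound I know of comes from universality of timed Büchi automata. Alur and Dill [1] proved that problem $\Pi^1_1$-hard and left its exact level open. Moura and Pinto [6] proved $\Pi^1_1$-completeness for two proper subclasses, leaving the general question open; see also [4].

Exact degrees are known for untimed hyperlogics that can realign traces [8]. To my knowledge, none has been determined for HyperMTL, where all traces share one time line.

### New results

All completeness statements refer to computable many-one reductions.

**Theorem 1.** Fix a quantifier prefix that starts with $\exists$ and has $k\ge1$ alternations. Model checking timed automata against HyperMTL sentences with this prefix is complete for the following class.

| | asynchronous | synchronous |
|---|---|---|
| finite traces | $\Sigma^0_k$ | $\Sigma^0_1$ |
| infinite traces | $\Sigma^1_{k+1}$ | $\Sigma^1_{k+1}$ |

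Prefixes starting with $\forall$ give the dual classes. With unrestricted prefixes, the finite asynchronous problem is equivalent to truth in first-order arithmetic. Both infinite problems are equivalent to truth in second-order arithmetic.

Of these lower bounds, those at level $\Sigma^0_1$ were known. The higher asynchronous bounds need very little timing.

**Theorem 2.** The asynchronous lower bounds of Theorem 1 hold for deterministic models and a fixed sentence with $k+1$ variables, under either of the following restrictions.

- **(spec)** The model has no clocks. The only timed subformula is $\theta=\mathit{true}\ \mathbf S_{[0,1)}\ p_b$, where $b$ is the innermost variable.
- **(model)** The sentence is untimed. The model has one clock, and its only nontrivial guard is $x=1$.

**Theorem 3.** Universality of timed Büchi automata is $\Pi^1_2$-complete, even with two clocks and no constant other than $1$. Inclusion and equivalence are also $\Pi^1_2$-complete.

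To describe imprecise timing, call a set $R$ of pairs $s<t$ a *timer* if there is a continuous, strictly increasing $f:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $f(s)>s$ such that, for all $s<t$,
$$t<f(s)\ \Longrightarrow\ (s,t)\in R\ \Longrightarrow\ t\le f(s).$$
*Under $R$*, each test "$t-s<1$", in a guard or in $\theta$, is replaced by "$(s,t)\in R$".

**Theorem 4.** Consider finite traces in the asynchronous semantics. For each $k\ge1$, a $\Sigma^0_k$-complete set reduces to each of the following problems, by a single reduction that is correct under every timer.

1. Model checking under (spec), with $k$ alternations.
2. Model checking a fixed untimed sentence with $k+1$ alternations on deterministic one-clock models. The only guard is $x<1$, and each run resets and tests the clock at most once.

Enlarging the guard by $\varepsilon$ gives $f(s)=s+1+\varepsilon$. Letting the clock rate vary in $[1-\varepsilon,1+\varepsilon]$, as in [2], gives $f(s)=s+1/(1-\varepsilon)$. So for these perturbations the question of [5] has a negative answer, whether $\varepsilon\in(0,1)$ is fixed or quantified.

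**Theorem 5.** Consider finite traces, the synchronous semantics, one-clock models and untimed sentences. Model checking for a prefix is decidable if and only if the prefix has one of the forms $\exists^*$, $\forall^*$, $\exists^*\forall$, $\forall^*\exists$.

The main new case in Theorem 5 is $\exists\forall\exists$.

### Ideas and results used

Copying configurations at distance one goes back to [1]. Using a short trace to point at an error comes from [5]. Theorem 3 is a timed analogue of Finkel's theorem on one-counter Büchi automata [4].

Besides standard facts about finite and Büchi automata, the proofs use three results.

- **(F1)** On finite traces, alternation-free HyperMTL model checking is decidable in both semantics [5].
- **(F2)** On finite traces, $L(A)\subseteq L(B)$ is decidable for timed automata $A,B$ if $B$ has one clock [7].
- **(F3)** The usual prenex normal forms hold for the two hierarchies. Every $\Pi^1_1$ predicate of a number $e$ and an infinite sequence $\beta$ says that a tree on $\mathbb N$, decidable uniformly in $e$ with oracle $\beta$, has no infinite branch (Kleene; see [9]).

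## 2. Definitions

A *trace* is a sequence of events $(\sigma_0,\tau_0)(\sigma_1,\tau_1)\cdots$. Each letter $\sigma_i$ is a set of propositions, and $0\le\tau_0<\tau_1<\cdots$ are reals. In the *finite setting*, which is that of [5], all traces are finite. In the *infinite setting*, all traces are infinite and $\tau_i\to\infty$.

A *model* is a timed automaton [1] with integer constants and no silent transitions. It accepts by final states or by a Büchi condition, according to the setting.

A *sentence* is a prefix of trace quantifiers followed by a *matrix*
$$\psi::=\top_\pi\mid p_\pi\mid\neg\psi\mid\psi\wedge\psi\mid\psi\,\mathbf U_I\,\psi\mid\psi\,\mathbf S_I\,\psi ,$$
where $I$ is a non-singular interval with endpoints in $\mathbb N\cup\{\infty\}$. We omit $I=[0,\infty)$. A formula using only this interval is *untimed*.

Given an assignment of traces to variables, an *event time* is a timestamp of any assigned trace. At time $t$:

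- $\top_\pi$ holds if $\pi$ has an event at $t$, and $p_\pi$ holds if it has one whose letter contains $p$.
- $\psi\,\mathbf U_I\,\psi'$ holds if $\psi'$ holds at some event time $t'>t$ with $t'-t\in I$, and $\psi$ holds at all event times in $(t,t')$.
- $\mathbf S_I$ is the symmetric past operator.

We write $\mathbf F\psi=\psi\vee(\mathit{true}\,\mathbf U\,\psi)$ and $\mathbf G\psi=\neg\mathbf F\neg\psi$. The matrix is evaluated at time $0$.

In the *asynchronous* semantics, every variable ranges over $L(A)$. In the *synchronous* semantics, every variable after the first ranges over the traces in $L(A)$ with the same timestamps as the first.

Our negation is classical. In [5], negations are pushed to the atoms and the literal $\neg p_\pi$ requires an event. To translate, write $\top_\pi\wedge\neg p_\pi$ for their literal and $\top_\pi\wedge p_\pi$ for our atom. This changes neither the prefix nor the intervals.

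Negating a sentence dualises its prefix, so we treat only prefixes starting with $\exists$.

## 3. Upper bounds

### Finite traces

Call a trace *rational* if all its timestamps are rational.

**Lemma 6.** In the finite setting, under an assignment of rational traces, quantifiers may be restricted to rational traces. This holds in both semantics.

*Proof.* Let $h$ be an increasing bijection of $\mathbb R_{\ge0}$ with $h(t+1)=h(t)+1$. It fixes $0$ and preserves every comparison of a difference $t-s$ with an integer. Applying $h$ to all timestamps therefore preserves membership in $L(A)$, synchrony, and the truth of matrices. By induction on the prefix, it preserves the truth of all formulas at time $0$.

Take finitely many rational traces and one further trace $\rho$. Move the irrational fractional parts of the timestamps of $\rho$ to nearby rationals in $(0,1)$, preserving the order of all the fractional parts involved. Keep the rational ones fixed. Interpolate linearly on $[0,1]$ and extend by $h(t+1)=h(t)+1$.

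This $h$ fixes the rational traces and makes $\rho$ rational. Thus every witness or counterexample can be replaced by a rational one. ∎

Membership of a rational trace in $L(A)$ is decidable. In the synchronous semantics, once the first rational trace is chosen, all other variables range over a computable finite set. So the problem is in $\Sigma^0_1$.

In the asynchronous semantics there are $k+1$ quantifier blocks. By Lemma 6, the first $k$ become number quantifiers. It remains to decide the last block for given rational traces $\rho_1,\dots,\rho_m\in L(A)$. By negation we may assume it is $\exists\bar\pi\,\psi$. Multiply all timestamps and constants by a common denominator, so that the timestamps are integers.

Each $\rho_i$ is now defined by a matrix $\delta_i(\pi_i)$. An untimed formula $\chi_j$, with nested $\mathbf S$, says "this is event $j$ of $\pi_i$, and it has the right letter". That event is at time $0$ if $\chi_j$ holds initially. It is at time $\tau>0$ if
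$$(\mathit{true}\,\mathbf U_{[0,\tau]}\,\chi_j)\wedge(\mathit{true}\,\mathbf U_{[\tau,\infty)}\,\chi_j)$$
holds initially. Another untimed formula excludes further events.

The last block therefore holds exactly when $A$ satisfies $\exists\pi_1\cdots\exists\pi_m\exists\bar\pi\,(\psi\wedge\bigwedge_i\delta_i)$. This is decidable by (F1), so the problem is in $\Sigma^0_k$.

### Infinite traces

Code a trace together with an accepting run by an element of $\mathbb N^{\mathbb N}$. Being such a code is an arithmetical property, and so is synchrony. The prefix becomes $k+1$ blocks of function quantifiers.

Consider the table of truth values of all subformulas at time $0$ and at all event times. It is the unique solution of the semantic clauses, which form an arithmetical condition uniformly in the matrix. By uniqueness, it can be quantified either existentially or universally. Adding it to the last block gives membership in $\Sigma^1_{k+1}$.

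## 4. Encoding computations in a delay line

### Machines

Fix $k\ge1$. A sequence $\beta=\beta_1\beta_2\cdots$ over $\{0,1\}^k$ codes the sets
$$X_m=\{n\ge0:\beta_{n+1}(m)=1\},\qquad 1\le m\le k.$$

Fix a deterministic Turing machine $M$ with tape cells $0,1,2,\dots$. On input $(e,\beta)$ it starts at cell $0$ of the tape
$$\vdash 1^e\dashv\beta_1\beta_2\cdots .$$
It never stops and never leaves the tape. It *accepts* if it enters a designated state.

Put $\ell=e+2$. Let $\Delta$ consist of the tape symbols and the pairs (state, tape symbol). Let $u_n\in\Delta^{\ell+n}$ describe the first $\ell+n$ cells after $n$ steps. The head is then at a position at most $n\le\ell+n-2$, so
$$u_{n+1}=\mathrm{step}(u_n)\,\beta_{n+1}. \tag{1}$$
Here $\mathrm{step}$ is the length-preserving partial function that performs one move. It is defined on words with exactly one head, when the move keeps the head inside the word. A finite automaton reading $u$ and $v$ in parallel can check that $v=\mathrm{step}(u)$.

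### Candidates and tableaux

For $u\in\Delta^+$, let $\langle u\rangle$ be $u$ with each symbol tagged by the parity of its position. Adjacent symbols of $\langle u\rangle$ are distinct. Put $\Gamma=(\Delta\times\{0,1\})\cup\{\#,\square\}$.

A letter of the alphabet $\Lambda$ has a *read* component $r\in\Gamma$ and a *written* component $w\in\Gamma$. It may also have an annotation, which is either $\mathit{org}$ or a vector in $\{0,1\}^k$. We represent letters by propositions $[r{=}\gamma]$, $[w{=}\gamma]$, $\mathit{org}$, $\mathit{in}$ (a vector is present), and $\mathit{bit}^1,\dots,\mathit{bit}^k$. The alphabet does not depend on $e$.

We use the following blocks of letters. Only the first letter of a block can be annotated.

| block | $r$-track | $w$-track | annotation |
|---|---|---|---|
| blank letter | $\square$ | $\square$ | none |
| initial row | $\square^{\ell+1}$ | $\langle u_0\rangle\#$ | $\mathit{org}$ |
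| ordinary row | $\langle u\rangle\#\#$ | $\langle\mathrm{step}(u)\,z\rangle\#$ | $z\in\{0,1\}^k$ |
| closing row | $\langle u\rangle\#$ | all $\square$ | none |

In an ordinary row, $u$ is any word in the domain of $\mathrm{step}$. In a closing row, $u$ is any word containing the accepting state. A row *reads* the bracketed word on its $r$-track and *writes* the one on its $w$-track.

A word of the language $W_e$ starts with a blank letter and the initial row. In the infinite setting it continues with infinitely many ordinary rows. In the finite setting it continues with some number $N\ge0$ of ordinary rows, a closing row and a blank letter.

The ordinary rows form a regular language, and each ends at its only letter with $w=\#$. Hence a deterministic finite or Büchi automaton for $W_e$ is computable from $e$.

A *candidate* is a trace whose sequence of letters lies in $W_e$. Number its rows from $0$. Let $T(n,j)$ be the time of the event in row $n$ and *column* $j\ge0$. The *origin* is $o=T(0,0)=\tau_1>0$.

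The *slots* of a candidate are the intervals $[\tau_i,\tau_{i+1})$, with a missing timestamp read as $\infty$. On slot $i$, let $r(t)=r_i$ and $w(t)=w_i$ be the components of letter $i$. A *tableau* is a candidate that obeys the **delay law**
$$r(t+1)=w(t)\qquad\text{for all }t\ge\tau_0 .$$

**Lemma 7.** A candidate with vector annotations $\beta_1,\beta_2,\dots$ is a tableau if and only if the following hold, where $n\le N$ in the finite setting.

- (a) For each $n$, row $n$ writes $u_n$ and row $n+1$ reads $u_n$.
- (b) For each $n$ and $0\le j\le\ell+n$, we have $T(n+1,j)=T(n,j)+1$.
- (c) In the finite setting, the last event is at time $T(N+1,0)+1$.

In particular, $T(n,0)=o+n$.

For every $o>0$ and every $\beta$, there is an infinite tableau with origin $o$ and annotations $\beta$. There is a finite one with origin $o$ and annotations $\beta_1,\dots,\beta_N$ if and only if $u_N$ contains the accepting state.

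*Proof.* Let row $n$ write $v_n$ and read $y_n$. Because of the parity tags, the successive values of the step functions $w$ and $r$ are
$$\square\,\langle v_0\rangle\#\langle v_1\rangle\#\cdots
\qquad\text{and}\qquad
\square\,\langle y_1\rangle\#\langle y_2\rangle\#\cdots .$$
In the finite setting, both sequences end with another $\square$.

Suppose the delay law holds. The set where $r\ne\square$ is an interval. It contains $o+1$ but not the smaller number $\tau_0+1$. So $r$ does not change up to time $\tau_0+1$. It follows that the two sequences are equal, and that the $i$-th change of $r$ comes exactly one time unit after the $i$-th change of $w$. Conversely, these two properties imply the delay law.

Equality of the sequences means $y_{n+1}=v_n$ for all $n$. By (1) and induction, this is equivalent to (a).

Assume (a). The changes of $w$ that spell $\langle u_n\rangle\#$ occur in columns $0,\dots,\ell+n$ of row $n$. The corresponding changes of $r$ occur in the same columns of row $n+1$. So the condition on change times is (b), together with (c) for the final change to $\square$.

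For existence, use the letters prescribed by (a). Put $\tau_0=0$ and $T(n,j)=o+n+1-2^{-j}$. In the finite setting, put the last event at $o+N+2$. ∎

A *mismatch* in a candidate is a triple $\tau_0\le s<t<t'$ such that $t$ and $t'$ lie in the same slot and $w(s)\ne r(t)$.

**Lemma 8.** For a candidate, the following are equivalent.

1. The delay law fails.
2. There are $i\le j$ with $w_i\ne r_j$, $\ \tau_j-\tau_{i+1}<1$ and $\tau_{j+1}-\tau_i>1$.
3. There is a mismatch with $t=s+1$.
4. There is a mismatch with $t<s+1<t'$.
5. There is a mismatch with $t\le s+1\le t'$.

*Proof.* The two inequalities in (2) say that slot $i$, shifted by $1$, meets slot $j$. This forces $i\le j$. So (1) and (2) are equivalent.

Each of (3) and (4) implies (5). In (5), the time $s+1$ lies in the slot of $t$, which gives (1).

Finally, suppose $w(s_0)\ne r(s_0+1)$. Choose $0<\delta<1$ so that $[s_0,s_0+2\delta]$ and $[s_0+1,s_0+1+2\delta]$ each lie within one slot. Put $t=s_0+1$ and $t'=t+2\delta$. Then $s=s_0$ gives (3), and $s=s_0+\delta$ gives (4). ∎

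### Following a path through an infinite tableau

Let $\mathcal G(e,\beta)$ be a directed graph on $\mathbb N$ in which every edge $(i,j)$ has $i<j$. Suppose its edges are decidable uniformly in $e$ with oracle $\beta$.

We can choose $M$ to *display* this graph. It runs through all pairs $(i,j)$, each infinitely often. When the pair is an edge, it marks cell $i$ with $\mathit{src}$ and cell $j$ with $\mathit{tgt}$ on a spare track, and then erases both marks.

A tableau event carries the marks of its written symbol. By Lemma 7, each row has at most one event with each mark. If both marks occur, their columns form an edge. Every edge is displayed in infinitely many rows.

A *thread* is an infinite increasing sequence of tableau events, labelled by a word in $(\mathit{jump}\ \mathit{tick}^+)^\omega$, such that:

- **(T1)** each tick is exactly one time unit after the preceding thread event;
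- **(T2)** each jump is at a $\mathit{tgt}$ event;
- **(T3)** each tick directly followed by a jump is at a $\mathit{src}$ event in the same row as that jump.

**Lemma 9.** An infinite tableau with annotations $\beta$ has a thread if and only if $\mathcal G(e,\beta)$ has an infinite path.

*Proof.* By (T1) and Lemma 7(b), a tick moves to the next row and stays in the same column. By (T2) and (T3), the columns of successive jumps are therefore joined by edges.

Conversely, let $j_0\to j_1\to\cdots$ be a path. Start with a jump at a $\mathit{tgt}$ event in column $j_1$. From column $j_m$, tick until a later row displays $(j_m,j_{m+1})$, and then jump to column $j_{m+1}$. This moves forward in time because $j_m<j_{m+1}$. ∎

### Choosing the machine

Let $Z\subseteq\mathbb N$ be a $\Sigma^0_k$ set in the finite setting, or a $\Sigma^1_{k+1}$ set in the infinite setting. Write $\pm P$ for $P$ if $k$ is odd, and for $\neg P$ if $k$ is even. Let $Q_m$ be $\exists$ for odd $m$ and $\forall$ for even $m$. We can choose $M$ so that
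$$e\in Z\iff Q_1X_1\cdots Q_{k-1}X_{k-1}\ \pm P(e,X_1,\dots,X_{k-1}), \tag{2}$$
with $P$ as follows.

**Finite setting.** The $X_m$ range over finite sets, and $P$ says that $M$ accepts $(e,\beta)$. The machine ignores $X_k$. For $m<k$ it decodes $X_m$ as its least non-member, so every number has a code. Then (2) is the usual form of a $\Sigma^0_k$ set, with the last quantifier absorbed into acceptance.

**Infinite setting.** The $X_m$ range over all subsets of $\mathbb N$. The predicate $P$ says that, for some $X_k$, the graph $\mathcal G(e,\beta)$ displayed by $M$ has no infinite path.

Every $\Sigma^1_2$ predicate has this form by (F3). Indeed, number finite sequences computably so that proper extensions get larger numbers, and take the parent–child pairs of Kleene's tree as edges. Then (2) is the usual form of a $\Sigma^1_{k+1}$ set.

## 5. Asynchronous lower bounds: proof of Theorem 2

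### The model

The model $A_e$ accepts four kinds of traces.

- *Inputs:* $\emptyset\,\{\mathit{org}\}$, followed by any sequence of the letters $\emptyset$ and $\{\mathit{one}\}$.
- *Candidates*, as defined above.
- *Probes:* $\{p\}\{q\}\{q'\}$, followed by $\emptyset^\omega$ in the infinite setting.
- *Pointers*, in the infinite setting only: $(\{p,\mathit{jump}\}\{p,\mathit{tick}\}^+)^\omega$.

The first letter determines the kind, so $A_e$ can be taken deterministic. Under (spec) it has no clocks. Under (model), every letter containing $p$ resets $x$, and every letter containing $q$ or $\mathit{tick}$ has the guard $x=1$.

The variables are $\pi_1,\dots,\pi_{k+1}$. Write $a=\pi_k$ and $b=\pi_{k+1}$. Each formula below has its stated meaning whatever event times the other traces contribute.

### Reading the inputs

Suppose $\pi_1$ has an $\mathit{org}$ event. That event is unique and occurs at some time $o>0$. Decode every trace $\rho\in L(A_e)$ as
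$$X(\rho)=\{n\ge0:\rho\text{ has }\mathit{one}\text{ at time }o+n+1\}.$$
This is always a set in the range of the quantifiers of (2). Conversely, for every $o>0$, each set in that range is coded by an input with $\mathit{org}$ at time $o$. Define
$$\mathrm{Link}=\mathbf F(\mathit{org}_{\pi_1}\wedge\mathit{org}_a\wedge[r{=}\square]_a)\ \wedge\ \bigwedge_{m<k}\mathbf G\big(\mathit{in}_a\to(\mathit{bit}^m_a\leftrightarrow\mathit{one}_{\pi_m})\big).$$

The first conjunct says that $a$ is a candidate with origin $o$. If $a$ is a tableau, its row $n$ starts at time $o+n$. The other conjuncts then say that its annotations agree with $X(\pi_1),\dots,X(\pi_{k-1})$.

### Refuting a candidate

For an atom $\chi$ on $a$, put
$$\mathrm{cur}(\chi)=\chi\vee\big(\neg\top_a\wedge(\neg\top_a\,\mathbf S\,\chi)\big).$$
This says that $\chi$ holds for the letter of the current slot of $a$. Define
$$\begin{aligned}
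\mathrm{Mis}={}&\mathbf F\big(q_b\wedge(\neg\top_a\,\mathbf U\,(q'_b\wedge\neg\top_a))\big)\\
&\wedge\bigvee_{\gamma\ne\gamma'}\Big(\mathbf F\big(p_b\wedge\mathrm{cur}([w{=}\gamma]_a)\big)\wedge\mathbf F\big(q_b\wedge\mathrm{cur}([r{=}\gamma']_a)\big)\Big).
\end{aligned}$$
For a candidate $a$, this says that $b$ is a probe whose first three timestamps $s<t<t'$ form a mismatch.

Under (model), let $\mathrm{Ref}=\mathrm{Mis}$; the guard ensures $t=s+1$. Under (spec), let
$$\mathrm{Ref}=\mathrm{Mis}\wedge\mathbf F(q_b\wedge\theta)\wedge\mathbf F(q'_b\wedge\neg\theta).$$
The two added conjuncts say $t<s+1\le t'$. In either case, Lemma 8 shows that **a candidate $a$ is a tableau if and only if no $b$ satisfies $\mathrm{Ref}$.**

### Recognising threads

In the finite setting put $\mathrm{Thr}=\mathit{false}$. In the infinite setting start with
$$\begin{aligned}
\mathrm{Thr}_0={}&\mathbf F\,\mathit{jump}_b\ \wedge\ \mathbf G(p_b\to\top_a)\ \wedge\ \mathbf G(\mathit{jump}_b\to\mathit{tgt}_a)\\
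&\wedge\ \mathbf G\Big(\big(\mathit{tick}_b\wedge(\neg\top_b\,\mathbf U\,\mathit{jump}_b)\big)\to\big(\mathit{src}_a\wedge(\neg[w{=}\#]_a\,\mathbf U\,\mathit{jump}_b)\big)\Big).
\end{aligned}$$
Here $\mathit{src}_a$ and $\mathit{tgt}_a$ abbreviate disjunctions of atoms $[w{=}\gamma]_a$. For a tableau $a$, the formula says that $b$ is a pointer on events of $a$ satisfying (T2) and (T3).

Under (model), the guards enforce (T1), and we take $\mathrm{Thr}=\mathrm{Thr}_0$. Under (spec), take
$$\mathrm{Thr}=\mathrm{Thr}_0\wedge\mathbf G\big(\mathit{tick}_b\to(\neg\theta\wedge(\theta\,\mathbf S\,p_b))\big).$$

To check the added conjunct, consider a tick at time $t$ whose preceding pointer event is at time $s$. At $t$, the formula $\neg\theta$ says $t\ge s+1$. The formula $\theta\,\mathbf S\,p_b$ says that all event times in $(s,t)$ are less than $s+1$. By Lemma 7(b), $s+1$ is itself an event time of $a$. So the two formulas hold together exactly when $t=s+1$.

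In either case, **a tableau $a$ has a thread if and only if some $b$ satisfies $\mathrm{Thr}$.**

### The sentence

Put $\alpha=\mathrm{Link}\wedge\neg\mathrm{Ref}\wedge\neg\mathrm{Thr}$. Then $\forall b\,\alpha$ says that $a$ is a tableau that satisfies $\mathrm{Link}$ and has no thread. Lemmas 7 and 9 give
$$\exists a\,\forall b\ \alpha\iff P\big(e,X(\pi_1),\dots,X(\pi_{k-1})\big). \tag{3}$$
For $k\ge2$ this assumes that $\pi_1$ has an $\mathit{org}$ event. For $k=1$ we have $a=\pi_1$, and (3) needs no assumption. Let
$$\varphi=Q_1\pi_1\cdots Q_{k+1}\pi_{k+1}\ \big(\mathbf F\,\mathit{org}_{\pi_1}\wedge\pm\alpha\big).$$
The last two quantifiers are $\exists a\,\forall b$ for odd $k$, and $\forall a\,\exists b$ for even $k$. By (2) and (3),
$$A_e\models\varphi\iff e\in Z.$$

The sentence $\varphi$ does not depend on $e$. Taking $Z$ complete proves Theorem 2. Adding unused variables gives every other prefix with $k$ alternations that starts with $\exists$. ∎

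## 6. Universality and the synchronous semantics

### Proof of Theorem 3

In either setting, a two-clock automaton $C_e$ accepts exactly the traces over $\Lambda$ that are not tableaux. One branch accepts the complement of $W_e$. The other branch guesses indices $i\le j$ as in Lemma 8(2) and does the following.

- It checks $w_i\ne r_j$ in its finite control.
- It resets $y$ at event $i$, and $x$ at event $i+1$.
- It tests $x<1$ at event $j$, unless $j\le i+1$.
- It tests $y>1$ at event $j+1$, unless $j$ is the last event.

In the infinite setting, form $B_e$ by adding to $C_e$ a branch that guesses a thread. This branch resets $x$ at every thread event and tests $x=1$ at every tick. It checks (T2) and (T3) in its finite control, and visits an accepting state at each jump.

Thus $B_e$ rejects exactly the tableaux that have no thread. Take $k=1$ and let $Z$ be $\Sigma^1_2$-complete. By (2) and Lemmas 7 and 9, $B_e$ is universal if and only if $e\notin Z$. So universality is $\Pi^1_2$-hard, and hence so are inclusion and equivalence.

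For the upper bound, $L(A)\subseteq L(B)$ says that for every trace with an accepting run of $A$ there is an accepting run of $B$. This is a $\Pi^1_2$ statement. Universality is a special case, and equivalence is a conjunction of two inclusions. ∎

### Completing the proof of Theorem 1

Only the synchronous lower bounds and the statements about unrestricted prefixes remain. Let the model accept:

- all traces over $\Lambda$, with $\mathit{one}$ optionally added to each letter;
- the traces of $C_e$, with a new proposition $\mathit{tag}^C$ added to every letter;
- in the infinite setting, the traces of $B_e$, with $\mathit{tag}^B$ added to every letter.

For $D\in\{B,C\}$ put
$$\mathrm{In}_D(\pi,\pi')=\mathbf G\big(\top_\pi\to(\mathit{tag}^D_{\pi'}\wedge\text{“}\pi\text{ and }\pi'\text{ have the same }\Lambda\text{-letter”})\big).$$
In the synchronous semantics, $\exists\pi'\,\mathrm{In}_D(\pi,\pi')$ says that $D_e$ accepts the $\Lambda$-part of $\pi$. Every quantifier has a nonempty range, so unused variables are harmless.

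**Finite setting.** Take the machine for $k=1$. The sentence $\exists\pi_1\forall\pi_2\,\neg\mathrm{In}_C(\pi_1,\pi_2)$ says that a tableau exists. This is equivalent to $e\in Z$, which gives $\Sigma^0_1$-hardness.

**Infinite setting.** Use
$$Q_1\pi_1\cdots Q_{k+1}\pi_{k+1}\ \Big(\neg\mathrm{In}_C(\pi_1,\pi_2)\wedge\pm\big(\mathrm{Link}\wedge\neg\mathrm{In}_B(a,b)\big)\Big).$$
Since $\pi_2$ is universal, the first conjunct just requires the $\Lambda$-part of $\pi_1$ to be a tableau.

Neither the row lengths nor condition (b) of Lemma 7 depend on $\beta$. So the timestamps of $\pi_1$ carry a tableau for every $\beta$. They also include all the times $o+n+1$, so each variable, including $\pi_1$, can code any set by its $\mathit{one}$ labels.

Finally, $\forall b\,\neg\mathrm{In}_B(a,b)$ says that the $\Lambda$-part of $a$ is a tableau with no thread. Hence (3) holds with $\mathrm{Link}\wedge\neg\mathrm{In}_B(a,b)$ in place of $\alpha$. By (2), the sentence holds if and only if $e\in Z$.

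**Unrestricted prefixes.** The lower-bound constructions are effective in $k$ and in a formula defining $Z$. The translations in Section 3 are effective in the model and the sentence. This gives the stated equivalences with first-order and second-order arithmetic. ∎

### Proof of Theorem 5

**Decidability.** Alternation-free prefixes are covered by (F1). For $\exists\pi_1\cdots\exists\pi_m\forall\pi\,\psi$ we extend the argument given in [5] for $m=1$.

Let $A^m$ accept the synchronous $m$-tuples of traces of $A$. A finite automaton recognises the untimed formula $\neg\psi$ on $(m+1)$-tuples, provided it is told whether the first timestamp is $0$. Take its product with one copy of $A$ on the last component; the clock of $A$ can test the first timestamp. Projecting away the last component gives a one-clock automaton $D$.

The sentence is false exactly when $L(A^m)\subseteq L(D)$. This is decidable by (F2).

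**Undecidability.** Every remaining prefix starting with $\exists$ begins with $\exists^+\forall\forall$ or $\exists^+\forall\exists$. It suffices to treat $\exists\forall\forall$ and $\exists\forall\exists$.

Take the machine for $k=1$. Let the model accept the candidates and the following two kinds of traces, whose unmarked letters are $\emptyset$.

- Exactly one event $i$ carries $p$, and exactly one event $j\ge i$ carries $q$. Either $j\le i+1$ or $\tau_j-\tau_{i+1}<1$.
- Exactly one event $i'$ carries $p'$, and exactly one event $j'>i'$ carries $q'$. Moreover $\tau_{j'}-\tau_{i'}\bowtie1$, with $\bowtie$ chosen below.

One clock suffices. Define the untimed formulas
$$\begin{aligned}
\mu&=\bigvee_{\gamma\ne\gamma'}\big(\mathbf F(p_b\wedge[w{=}\gamma]_a)\wedge\mathbf F(q_b\wedge[r{=}\gamma']_a)\big),\\
\nu&=\mathbf F(p_b\wedge p'_c)\wedge\mathbf F\big(q_b\wedge(\mathit{false}\,\mathbf U\,q'_c)\big),\\
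\lambda&=\mathbf F\big(q_b\wedge\neg(\mathit{true}\,\mathbf U\,\top_b)\big).
\end{aligned}$$
They say, respectively, that $b$ marks $i,j$ with $w_i\ne r_j$, that $c$ marks $i$ and $j+1$, and that $j$ is the last event. Consider
$$\exists a\forall b\forall c\ \big(\mathbf F\,\mathit{org}_a\wedge\neg(\mu\wedge(\lambda\vee\nu))\big)\qquad\text{with }\bowtie\text{ equal to }>,$$
$$\exists a\forall b\exists c\ \big(\mathbf F\,\mathit{org}_a\wedge(\mu\to\nu)\big)\qquad\text{with }\bowtie\text{ equal to }\le .$$
Each says that some candidate has no pair $i\le j$ as in Lemma 8(2). So each holds exactly when a tableau exists, that is, when $e\in Z$. ∎

## 7. Imprecise timing: proof of Theorem 4

Let $R$ be a timer with threshold function $f$. The iterates $f^n(0)$ increase to infinity, since a finite limit would be a fixed point of $f$. Choose an increasing bijection $h:[0,1)\to[0,f(0))$ and extend it by $h(t+1)=f(h(t))$. The result is an increasing bijection of $\mathbb R_{\ge0}$.

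Apart from the timer tests, the models and sentences below depend only on the order of timestamps. Changing time by $h^{-1}$, we may therefore assume $f(s)=s+1$. Now consider the condition

> $(*)$ there is a mismatch $(s,t,t')$ with $(s,t)\in R$ and $(s,t')\notin R$.

It follows from Lemma 8(4) and implies Lemma 8(5). So it holds exactly when the delay law fails.

**Part 1.** Under $R$, the formula $\exists b\,\mathrm{Ref}$ for (spec) expresses $(*)$. The rest of the finite-trace proof in Section 5 is unchanged.

**Part 2.** Use the finite-trace model of Section 5, with a reset at $p$ and the guard $x<1$ at $q$. Its probes are exactly the triples $s<t<t'$ with $(s,t)\in R$. With one more variable $c$, define
$$\mathrm{Ref}'=\mathrm{Mis}\wedge\neg\big(\mathbf F(p_b\wedge p_c)\wedge\mathbf F(q'_b\wedge q_c)\big).$$
A probe $c$ with $p$ at $s$ and $q$ at $t'$ exists exactly when $(s,t')\in R$. Hence $\exists b\,\forall c\,\mathrm{Ref}'$ expresses $(*)$.

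Equivalence (3) therefore holds with left-hand side $\exists a\,\forall b\,\exists c\,(\mathrm{Link}\wedge\neg\mathrm{Ref}')$. The reduction concludes as before, with one extra alternation. Neither reduction depends on $R$. ∎

## 8. What remains open

Theorem 4 covers perturbations of the timing threshold. It says nothing about semantics that sample time or blur the order of events in different traces. Theorem 3 uses two clocks, and does not determine the exact degree of universality for one-clock timed Büchi automata.
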